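# Perfect n-Lie algebras, pseudo-metrics and Manin triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-dimensional complex $n$-Lie algebras, $n\ge3$, up to a solvable direct summand. Every such algebra is the direct sum of a solvable ideal and a perfect ideal. The perfect algebras are in bijection with certain commutative algebras, called Clebsch–Gordan algebras, whose definition does not involve $n$. Their brackets come from the Nambu bracket of spherical harmonics. We also describe the irreducible representations of an arbitrary finite-dimensional complex $n$-Lie algebra. As applications we determine, again up to a solvable summand, all pseudo-metric $n$-Lie algebras of any signature and all complex double construction 3-Lie bialgebras.

*Keywords:* $n$-Lie algebra, Levi decomposition, Nambu bracket, pseudo-metric, Manin triple, 3-Lie bialgebra.

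## 1. Introduction

### 1.1. Lie algebras

Levi's theorem writes a Lie algebra as a semidirect product of a semisimple algebra and a solvable one. It does not classify the non-solvable Lie algebras, because the first factor can act on the second in many ways. For example, $\mathfrak{gl}_2\ltimes\mathbb C^2$ is not the direct sum of a solvable ideal and a perfect ideal. Even for perfect Lie algebras no general classification is known.

### 1.2. n-Lie algebras

The $n$-Lie algebras were introduced by Filippov [F1]. For $n\geq 3$, Ling [L] proved a Levi theorem and showed that the only finite-dimensional complex simple algebra is the vector product algebra $V$ of dimension $n+1$. Cantarini and Kac [CK] classified the linearly compact simple algebras, and Dzhumadil'daev [D] found the finite-dimensional representations of $V$. Algebras with a nonzero radical are much less understood. There are lists in dimension at most $n+2$ [F1, BSZ], and examples such as truncated Nambu brackets [HHM, CHMS].

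### 1.3. Pseudo-metrics and 3-Lie bialgebras

A Bagger–Lambert Lagrangian requires a 3-Lie algebra with a pseudo-metric [BL]. Such algebras have been classified when the metric is positive definite [N, GG, P] or has index one or two [MFM1, MFM2]. Those with a maximally isotropic centre are described in [MFMR]. In arbitrary signature there is a recursive description by double extensions [MFM2, FO], whose data are still subject to the Fundamental Identity. See also [BWL].

Bai, Guo and Sheng [BGS] introduced double construction 3-Lie bialgebras as a source of pseudo-metric algebras. They observed that it is hard to decide which 3-Lie algebras carry a nontrivial such structure. Dimensions three and four were treated in [DBG].

### 1.4. The structure of n-Lie algebras

We solve the non-solvable part of these problems in all dimensions. The following overview is also the plan of the paper.

**1.4.1. Perfect algebras.** In Section 3 we show that every complex $n$-Lie algebra is uniquely a direct sum of ideals
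$$A=A_{\rm sol}\oplus P_1\oplus\cdots\oplus P_r,$$
where $A_{\rm sol}$ is solvable and each $P_i$ is perfect with Levi factor $V$ (Theorem 3.3).

Our main result is that the perfect algebras are exactly the algebras
$$\bigoplus_{j\ge0}H_{j+1}\otimes M_j .$$
Here $H_a$ is the space of spherical harmonics of degree $a$, and $M=\bigoplus M_j$ is a commutative algebra whose products follow the Clebsch–Gordan rule of $SL_2$. This gives a bijection of isomorphism classes (Theorems 3.9 and 3.12). In particular, the classification of perfect $n$-Lie algebras is the same for every $n\ge3$.

The idea of coordinatizing an algebra by the isotypic components of a subalgebra comes from the theory of root-graded Lie algebras [BM, BZ]. The use of null vectors, and the comparison of two expansions of a four-point invariant, are borrowed from conformal field theory; see [CPPR].

**1.4.2. Representations.** In Section 4 we prove an analogue of Lie's theorem. It shows that every irreducible representation comes either from $V$ or from an $(n-1)$-Lie algebra (Theorem 4.3). The closest earlier work known to us is Kasymov's study of solvability in representations [K1, K2], which we do not use.

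**1.4.3. Pseudo-metrics and bialgebras.** In Section 5 we show that pseudo-metrics on perfect algebras correspond to Frobenius forms on $M$ (Theorem 5.2). This describes all pseudo-metric $n$-Lie algebras with zero centre, in any signature. The indecomposable double construction 3-Lie bialgebras with non-solvable double then fall into three explicit families (Theorem 5.3).

We do not classify the solvable summand. Already for $n=3$, every Lie algebra $L$ gives a solvable algebra $\mathbb Cu\oplus L$ with $[u,x,y]=[x,y]$. Also, our classification is a reduction to commutative algebra and not a finite list, since every unital commutative associative algebra occurs as some $M$.

Throughout, $n\ge3$ and the ground field $\mathbf k$ is $\mathbb R$ or $\mathbb C$. Algebras and representations are finite-dimensional, apart from polynomial algebras and the algebra $\mathcal O$ below.

## 2. Some preliminary results on n-Lie algebras

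In this section we collect the identities and the facts on spherical harmonics that are needed later.

**Definition 2.1** ([F1]). An **$n$-Lie algebra** is a vector space $A$ with an alternating $n$-linear bracket such that $\operatorname{ad}_X=[x_1,\dots,x_{n-1},\,\cdot\,]$ is a derivation for every $X=(x_1,\dots,x_{n-1})$.

Put $A'=[A,\dots,A]$. The algebra is **perfect** if $A'=A$, and **solvable** if the series $A,A',A'',\dots$ reaches zero. The largest solvable ideal is $\operatorname{Rad}A$.

Capital letters inside brackets denote tuples, and $X_i$ is $X$ with $x_i$ omitted. The derivation property is the Fundamental Identity
$$[[y_1,\dots,y_n],Y]=\sum_{i=1}^n(-1)^{n-i}[y_1,\dots,\widehat{y_i},\dots,y_n,[y_i,Y]]. \tag{2.1}$$
It is equivalent to
$$\sum_{i=0}^n(-1)^i[[y_0,\dots,\widehat{y_i},\dots,y_n],y_i,W]=0 ; \tag{2.2}$$
see [AI, Appendix 1] or [FHSW, Section 3]. Taking $(y_0,\dots,y_n)=(b,c,X)$ gives
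$$[\operatorname{ad}_Xb,c,W]+[b,\operatorname{ad}_Xc,W]=\sum_{i=1}^{n-1}(-1)^{n+i}[[b,c,X_i],x_i,W]. \tag{2.3}$$

A **representation** is a linear map $\rho:\Lambda^{n-1}A\to\mathfrak{gl}(U)$ such that
$$[\rho(X),\rho(Y)]=\rho(\operatorname{ad}_XY), \tag{2.4}$$
$$\rho([y_1,\dots,y_n],W)=\sum_{i=1}^n(-1)^{n-i}\rho(y_1,\dots,\widehat{y_i},\dots,y_n)\,\rho(y_i,W). \tag{2.5}$$
Equivalently, the semidirect product $A\ltimes U$ is an $n$-Lie algebra.

Let $V$ be a space of dimension $n+1$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ and a volume form $\det$. The **vector product** is defined by
$$\langle x_0,[x_1,\dots,x_n]\rangle=\det(x_0,\dots,x_n).$$
The map $X\mapsto\operatorname{ad}_X$ identifies $\Lambda^{n-1}V$ with $\mathfrak g=\mathfrak{so}(V)$.

We regard $v\in V$ as the function $s\mapsto\langle v,s\rangle$. Let $H_a$ be the space of harmonic polynomials that are homogeneous of degree $a$. It is an absolutely irreducible $\mathfrak g$-module. Over $\mathbb C$ it is spanned by the powers $z^a$ of null vectors $z$.

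**Theorem 2.2.** *Let $\mathbf k=\mathbb C$.*

(a) (Ling [L]) *Every $n$-Lie algebra $A$ has a subalgebra complementary to $\operatorname{Rad}A$, and this subalgebra is a direct sum of copies of $V$.*

(b) (Dzhumadil'daev [D, Theorem 1.1]) *Every representation of $V$ is a direct sum of $\mathfrak g$-modules $H_a$, $a\geq0$.*

Part (b) follows over $\mathbb R$ by complexification. All arguments with null vectors are made after complexification.

The algebra $\mathcal O=\mathbf k[V]/(\langle s,s\rangle-1)=\bigoplus_aH_a$ carries the **Nambu bracket**
$$\{f_1,\dots,f_n\}(s)=\det(s,\nabla f_1,\dots,\nabla f_n).$$
It is the Jacobian bracket of [F2] with one argument fixed at $\frac12\langle s,s\rangle$, so it is an $n$-Lie bracket. It restricts to the vector product on $H_1=V$.

Put $E_j=H_{j+1}$ for $j\ge0$. Let $\mathrm{pr}_j$ be the projection onto $E_j$, and let $\int$ be the projection onto $H_0=\mathbf k$, that is, the mean over the sphere. The form $\int ff'$ is nondegenerate on each $H_a$, and different $H_a$ are orthogonal. As formal series in $p\in V$,
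$$\int e^{p}=\psi\big(\tfrac12\langle p,p\rangle\big),\qquad \psi(t)=\sum_{m\ge0}\frac{t^m}{m!\,(n+1)(n+3)\cdots(n+2m-1)} .$$

A tuple $(j_0,\dots,j_r)$ of nonnegative integers is **admissible** if its sum is even and no entry exceeds the sum of the others. Equivalently, the irreducible $SL_2$-module of highest weight $j_0$ occurs in the tensor product of those of highest weights $j_1,\dots,j_r$.

For null vectors $z_i$ put $t_{ik}=\langle z_i,z_k\rangle$. The **multidegree** of a monomial in the $t_{ik}$ lists its degrees in the $z_i$, and it is always admissible. For four null vectors the six $t_{ik}$ are algebraically independent, because $\dim V\ge4$.

**Lemma 2.3.** *For null vectors $z_0,\dots,z_r$ and $X\in V^{n-r}$,*
$$\int e^{z_0}\{e^{z_1},\dots,e^{z_r},X\}=\det(z_0,\dots,z_r,X)\,\psi'\Big(\sum_{i<k}t_{ik}\Big). \tag{2.6}$$
*Consequently:*

(a) *The form $\int f_0\{f_1,\dots,f_n\}$ is alternating in $f_0,\dots,f_n$, and brackets have no component in $H_0$.*

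(b) *$\mathrm{pr}_{j_0}\{E_{j_1},\dots,E_{j_n}\}=0$ unless $(j_0,\dots,j_n)$ is admissible.*

(c) *$\mathrm{pr}_{j_0}\{E_{j_1},E_{j_2},V,\dots,V\}\ne0$ if $(j_0,j_1,j_2)$ is admissible.*

*Proof.* The integrand is $\det(s,z_1,\dots,z_r,X)e^p$ with $p=\sum z_i$. Differentiating $\int e^p$ gives $\int ye^p=\langle y,p\rangle\psi'(\frac12\langle p,p\rangle)$ for $y\in V$. This proves (2.6). The consequences follow by taking homogeneous components, since $\psi'$ has no zero coefficient. ∎

We also use the first fundamental theorem for $SO(V)$ [W]. An invariant polynomial in $n+1$ vectors has the form $Q+\det\cdot F$, where $Q$ and $F$ are polynomials in the scalar products. We call the two summands its **even** and **odd** parts. An invariant of fewer vectors is even. Since $H_a$ is a direct summand of $S^aV$, this applies to invariant multilinear forms on the $H_a$, evaluated on powers of null vectors.

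## 3. Perfect n-Lie algebras

In Section 3.1 we split off the perfect part of an $n$-Lie algebra. In Section 3.2 we introduce Clebsch–Gordan algebras and construct $n$-Lie algebras from them. In Section 3.3 we prove that the construction is exhaustive, and in Section 3.4 we solve the isomorphism problem.

### 3.1. The splitting theorem

Let $A$ contain $V$ as a subalgebra, and write $A=\bigoplus_aH_a\otimes N_a$ as a $\mathfrak g$-module. For $f\in H_a$ and $\varphi\in N_a^*$, define $\lambda_{f,\varphi}\in A^*$ by $\lambda_{f,\varphi}(f'\otimes u)=\varphi(u)\int ff'$ on $H_a\otimes N_a$, and by zero on the other summands.

**Lemma 3.1.** *For a null vector $z$, $a\ge0$, $u\in N_a$ and $\varphi\in N_a^*$,*
$$[z^a\otimes u,z,A,\dots,A]=0,\qquad \lambda_{z^a,\varphi}([z,A,\dots,A])=0 .$$

*Proof.* Assume $z\neq0$. Choose a basis $y_1=z,y_2,\dots,y_n$ of $z^\perp$ with $[y_1,\dots,y_n]=z$. Let $D_i=\operatorname{ad}_{y_1,\dots,\widehat{y_i},\dots,y_n}$. Then $D_1z=(-1)^{n-1}z$ and $D_iz=0$ for $i\ge2$.

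Put $b=z^a\otimes u$ and $\lambda=\lambda_{z^a,\varphi}$. Then $D_1b=(-1)^{n-1}ab$ and $\lambda D_1=(-1)^na\lambda$, while $D_ib=0$ and $\lambda D_i=0$ for $i\ge2$.

Eq. (2.2) with $y_0=b$ now reads $(1+a)[z,b,W]=0$. Applying $\lambda$ to Eq. (2.1) gives $(1+a)\lambda([z,Y])=0$. ∎

Let $A^0$ be the space of $\mathfrak g$-invariants in $A$, and let $A^+=\mathfrak gA$.

**Proposition 3.2.** *$A=A^0\oplus A^+$ is a direct sum of ideals, and $A^+$ is perfect.*

*Proof.* Null vectors span $V$. So Lemma 3.1 with $a=0$ gives $[A^0,V,A,\dots,A]=0$ and $[V,A,\dots,A]\subset A^+$.

In Eq. (2.3) take $X\in V^{n-1}$ and $c\in A^0$. The tuple $X_i$ is nonempty because $n\ge3$, so the right side vanishes. Hence $[A^+,A^0,A,\dots,A]=0$. As $A^0$ is a subalgebra, it is an ideal.

In Eq. (2.1) take $y_1,\dots,y_{n-1}\in V$. Every term on the right has an argument in $V$, so it lies in $A^+$. Thus $A^+$ is an ideal. It is perfect because $V\subset A^+=\mathfrak gA^+$. ∎

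A **block** is a perfect complex $n$-Lie algebra $P$ with $P/\operatorname{Rad}P\cong V$. A block is indecomposable. For any Levi subalgebra $V\subset P$, the summand $P^0$ is both solvable and perfect, so $P=\mathfrak gP$. In particular, $P$ has zero centre.

**Theorem 3.3.** *Every complex $n$-Lie algebra is a direct sum $A=A_{\rm sol}\oplus P_1\oplus\dots\oplus P_r$ of a solvable ideal and blocks. These ideals are unique.*

*Proof.* Let $V_1\oplus\dots\oplus V_r$ be a Levi subalgebra, and apply Proposition 3.2 to $V_1$. The images of $A^+$ and $A^0$ in $A/\operatorname{Rad}A$ are $V_1$ and $V_2\oplus\dots\oplus V_r$. So $A^+$ is a block, and existence follows by induction on $r$.

The sum $P=\bigoplus P_i$ is the last term of the derived series, and $A_{\rm sol}=\{a:[a,P,\dots,P]=0\}$. If $P=\bigoplus Q_k$ is another decomposition into blocks, then
$$P_i=[P_i,P,\dots,P]=\bigoplus_k(P_i\cap Q_k).$$
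Hence $P_i$ lies in a single $Q_k$, and by symmetry it equals $Q_k$. ∎

### 3.2. Clebsch–Gordan algebras

**Definition 3.4.** A **Clebsch–Gordan algebra**, or CG algebra, is a graded space $M=\bigoplus_{j\ge0}M_j$ with an element $1\in M_0$ and a bilinear product $\circ_k:M_i\times M_j\to M_k$ for each admissible triple $(i,j,k)$. We require
$$u\circ_kv=v\circ_ku,\qquad 1\circ_ju=u\quad(u\in M_j),\qquad (u\circ_ev)\circ_lw=u\circ_l(v\circ_fw) \tag{3.1}$$
for homogeneous $u,v,w$, whenever all the products involved are defined. Homomorphisms preserve the grading, the unit and all products.

The degrees $e$ and $f$ in (3.1) are chosen independently. The space $M_0$ is a unital commutative associative algebra, and each $M_j$ is a module over it.

**Lemma 3.5.** *Let $u_i\in M_{j_i}$, and let $(l,j_1,\dots,j_r)$ be admissible. Then $u_1,\dots,u_r$ can be multiplied in any order and with any bracketing to give an element of $M_l$. The result $(u_1\cdots u_r)_l$ does not depend on the order, the bracketing or the intermediate degrees.*

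*Proof.* Suitable intermediate degrees exist by the $SL_2$ description of admissibility. For $r=3$, independence follows from (3.1). Using this case, we can rewrite any product as a left-normed one with $j_1\le\dots\le j_r$.

The successive degrees $e_1=j_1,e_2,\dots,e_r=l$ of such a product are subject to
$$e_m\equiv j_1+\dots+j_m \pmod 2,\qquad |e_m-e_{m-1}|\le j_m\le e_m+e_{m-1}.$$
Changing a single $e_m$ does not change the product, by the case $r=3$. The termwise maximum of two allowed sequences is allowed. So it suffices to join two distinct sequences $e\le e'$ by single changes.

Among the $m$ with $e_m<e'_m$, choose one with $e_m$ minimal, and raise $e_m$ by 2. Note that $j_m\ge1$, since otherwise $e_m=e'_m=0$. Let $m'=m\pm1$ and $j=j_{\max(m,m')}\geq1$. We must check that $e_m+2-e_{m'}\le j$. If $e_{m'}=e'_{m'}$, this holds because $e'$ is allowed. Otherwise $e_{m'}\ge e_m$, and it follows from $j\ge1$ and $e_{m'}-e_m\equiv j \pmod 2$. ∎

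On the space $A_V(M)=\bigoplus_jE_j\otimes M_j$ define
$$[f_1\otimes u_1,\dots,f_n\otimes u_n]=\sum_l\mathrm{pr}_l\{f_1,\dots,f_n\}\otimes(u_1\cdots u_n)_l . \tag{3.2}$$
By Lemma 2.3(b), only admissible $l$ contribute.

**Proposition 3.6.** *$A_V(M)$ is a perfect $n$-Lie algebra, and it satisfies every polynomial identity of $\mathcal O$. If $M\ne0$, it contains $V=E_0\otimes1$ as a subalgebra.*

*Proof.* Let $w$ be a multilinear bracket monomial. Lemmas 2.3 and 3.5 give, by induction,
$$w(f_1\otimes u_1,\dots,f_r\otimes u_r)=\sum_l\mathrm{pr}_l\,w(f_1,\dots,f_r)\otimes(u_1\cdots u_r)_l .$$
The second factors do not depend on $w$. So all multilinear identities pass from $\mathcal O$ to $A_V(M)$, and in characteristic zero these imply all the others. The subalgebra $V$ acts on the factors $E_j$ in the natural way, so $A_V(M)=\mathfrak gA_V(M)$ is perfect. ∎

### 3.3. The coordinatization theorem

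Below, $f_i\in E_{j_i}$. The **value** of a multilinear form in the $f_i$ is the polynomial obtained by putting $f_i=z_i^{j_i+1}/(j_i+1)!$ with $z_i$ null. It determines the form.

Fix $j_0,\dots,j_3$. Let $\mathcal E$ be the set of $e$ such that $(j_1,j_2,e)$ and $(e,j_3,j_0)$ are admissible. Let $F_0$ be the component of $\psi'(\sum t_{ik})$ of multidegree $(j_0,\dots,j_3)$. Write $\partial_{ik}=\partial/\partial t_{ik}$.

For $W\in V^{n-3}$ and a basis $(v_\alpha)$ of $V$, put
$$\gamma_e(f_0,f_1,f_2,f_3,W)=\sum_\alpha\int f_0\cdot\mathrm{pr}_e\{f_1,f_2,v_\alpha,W\}\cdot\frac{\partial f_3}{\partial v_\alpha},$$
where $f_3$ is differentiated as a harmonic polynomial. The Nambu bracket is a derivation in each argument, so $\sum_e\gamma_e=\int f_0\{f_1,f_2,f_3,W\}$.

**Lemma 3.7.** *The value of $\gamma_e$ is $\det(z_0,z_1,z_2,z_3,W)\,G_e$, where $G_e$ is a polynomial in the $t_{ik}$ with*
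$$\partial_{01}\partial_{23}G_e=\partial_{02}\partial_{13}G_e .$$
*The polynomials $G_e$, $e\in\mathcal E$, are linearly independent, and their sum is $F_0$.*

*Proof.* Put $a=e+1$. Let
$$Z_a(p,s)=\langle p,s\rangle^a+\sum_{m\ge1}c_m\langle p,s\rangle^{a-2m}\langle p,p\rangle^m\langle s,s\rangle^m$$
be the zonal harmonic. There is a constant $\kappa\ne0$ with $\int h\,Z_a(p,\cdot)=\kappa\,h(p)$ for all $h\in H_a$.

Since $H_a$ occurs at most once in each $S^mV$, the projection $\mathrm{pr}_e(e^p)$ is $Z_a(p,\cdot)$ times a series in $\langle p,p\rangle$. For null $z$ we have $\int z^ae^p=\langle z,p\rangle^a\psi^{(a)}(\frac12\langle p,p\rangle)$, which identifies this series. We obtain
$$K(p,p'):=\int e^{p'}\mathrm{pr}_e(e^p)=\kappa^{-1}\,\psi^{(a)}\big(\tfrac12\langle p,p\rangle\big)\,\psi^{(a)}\big(\tfrac12\langle p',p'\rangle\big)\,Z_a(p,p').$$

Now take $p=z_1+z_2$ and $p'=z_0+z_3$. Then
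$$\tfrac12\langle p,p\rangle=t_{12},\qquad \tfrac12\langle p',p'\rangle=t_{03},\qquad \sigma:=\langle p,p'\rangle=t_{01}+t_{02}+t_{13}+t_{23}.$$
Define $y\in V$ by $\langle y,s\rangle=\det(s,z_1,z_2,z_3,W)$. Then
$$\gamma_e(e^{z_0},\dots,e^{z_3},W)=\int e^{p'}\mathrm{pr}_e(ye^p),$$
which is the derivative of $K$ with respect to $p$ in the direction $y$. We have $\langle y,p\rangle=0$ and $\langle y,p'\rangle=\det(z_0,\dots,z_3,W)$. So the derivative is this determinant times
$$\Gamma_e=\kappa^{-1}\psi^{(a)}(t_{12})\,\psi^{(a)}(t_{03})\Big(a\,\sigma^e+\sum_{m\geq1}c'_m\,\sigma^{e-2m}(t_{12}t_{03})^m\Big).$$
Thus $G_e$ is the component of $\Gamma_e$ of multidegree $(j_0,\dots,j_3)$. The operator $\partial_{01}\partial_{23}-\partial_{02}\partial_{13}$ is multihomogeneous and kills $\Gamma_e$, so it kills $G_e$.

By Lemma 2.3(b), $G_e=0$ unless $(j_1,j_2,e)$ is admissible. The series $\Gamma_e$ is symmetric under $(z_1,z_2)\leftrightarrow(z_0,z_3)$, so $G_e=0$ for all $e\notin\mathcal E$. Hence $\sum_{e\in\mathcal E}G_e=F_0$ by (2.6).

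For $e\in\mathcal E$, the term $t_{12}^{(j_1+j_2-e)/2}t_{03}^{(j_0+j_3-e)/2}\sigma^e$ occurs in $\Gamma_e$ and has a nonzero component of multidegree $(j_0,\dots,j_3)$. So $G_e$ has degree exactly $e$ in the variables $t_{01},t_{02},t_{13},t_{23}$. This proves linear independence. ∎

**Lemma 3.8.** *Let $F$ be a polynomial of multidegree $(j_0,\dots,j_3)$ with*
$$\partial_{01}\partial_{23}F=\partial_{02}\partial_{13}F=\partial_{03}\partial_{12}F .$$
*Then $F$ is a scalar multiple of $F_0$.*

*Proof.* Write $F=\sum_qc_q\prod t_{ik}^{q_{ik}}/q_{ik}!$. The equations say that $c_q$ is unchanged when one of the factors $t_{01}t_{23}$, $t_{02}t_{13}$, $t_{03}t_{12}$ of a monomial is replaced by another.

The multidegree fixes $\sum q_{ik}$ and the three differences $q_{01}-q_{23}$, $q_{02}-q_{13}$, $q_{03}-q_{12}$. So these replacements connect all monomials of that multidegree, and all $c_q$ are equal. By the multinomial theorem, $F$ is a multiple of $F_0$. ∎

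**Theorem 3.9.** *Let $A$ be an $n$-Lie algebra over $\mathbf k$ that contains $V$ and satisfies $A=\mathfrak gA$. Then $A=A_V(M)$ for a CG algebra $M$, with $V=E_0\otimes1$.*

*The homomorphisms $A_V(M)\to A_V(M')$ that fix $V$ pointwise are exactly the maps $1\otimes h$, where $h$ is a homomorphism of CG algebras.*

*Proof.* By Theorem 2.2(b), $A=\bigoplus E_j\otimes M_j$ as a $\mathfrak g$-module, and $V=E_0\otimes1$ for some $1\in M_0$. Let $u_i\in M_{j_i}$ and $\varphi\in M_{j_0}^*$, and put $b_i=f_i\otimes u_i$.

*Step 1: the products.* For $X\in V^{n-2}$, let $T(z_0,z_1,z_2,X)$ be the value of $\lambda_{f_0,\varphi}([b_1,b_2,X])$. It is $SO(V)$-invariant. By Lemma 3.1 it vanishes when an entry of $X$ is one of the $z_i$. The odd part of $T$ also vanishes in that case, and hence so does the even part $T^+$.

For generic $z_i$, their span $Z$ is nondegenerate of dimension 3. Then $T^+$ is an alternating $(n-2)$-form in $X$ on the $(n-2)$-dimensional space $V/Z$. A reflection in a vector of $Z^\perp$ fixes the $z_i$ and changes the sign of such a form. Since $T^+$ is $O(V)$-invariant, $T^+=0$.

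Thus $T=\det(z_0,z_1,z_2,X)F$, where $F$ is a polynomial in $t_{01},t_{02},t_{12}$ of multidegree $(j_0,j_1,j_2)$. There is one monomial of this multidegree if the triple is admissible, and none otherwise. By (2.6), our form is a scalar multiple of $\int f_0\{f_1,f_2,X\}$.

For an admissible triple the scalar is unique and is trilinear in $\varphi,u_1,u_2$. We write it as $\varphi(u_1\circ_{j_0}u_2)$. This gives
$$[f_1\otimes u_1,f_2\otimes u_2,X]=\sum_k\mathrm{pr}_k\{f_1,f_2,X\}\otimes(u_1\circ_ku_2),\qquad X\in V^{n-2}. \tag{3.3}$$
Skew-symmetry shows that the products are commutative. Taking $b_2\in V$ shows that $1$ is a unit.

*Step 2: associativity.* For $W\in V^{n-3}$ and $e\in\mathcal E$, put
$$\beta=\lambda_{f_0,\varphi}([b_1,b_2,b_3,W]),\qquad c_e=\varphi\big((u_1\circ_eu_2)\circ_{j_0}u_3\big).$$
Let $X\in V^{n-1}$ and $D=\operatorname{ad}_X$. We display only the arguments $f_1,f_2$ of $\beta$ and $\gamma_e$. Eq. (2.3), followed by two applications of (3.3), gives
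$$\beta(Df_1,f_2)+\beta(f_1,Df_2)=\sum_{e\in\mathcal E}c_eR_e,$$
where
$$R_e=\sum_i(-1)^{n+i}\int f_0\{\mathrm{pr}_e\{f_1,f_2,X_i\},x_i,f_3,W\}.$$

Next apply Eq. (2.3) in $\mathcal O$, with last arguments $(v_\alpha,W)$. The operator $\{\,\cdot\,,x_i,v_\alpha,W\}$ belongs to $\mathfrak g$, so it commutes with $\mathrm{pr}_e$. This gives
$$\gamma_e(Df_1,f_2)+\gamma_e(f_1,Df_2)=R_e .$$

Therefore $\beta-\sum c_e\gamma_e$ is $\mathfrak g$-invariant in the pair $(f_1,f_2)$ alone. So it is $\int f_1f_2$ times an invariant form in $f_0,f_3,W$. The value of the latter form involves only $n-1$ vectors, so the difference is even. Hence the odd part of the value of $\beta$ is $\det(z_0,\dots,z_3,W)F$, where
$$F=\sum_{e\in\mathcal E}c_eG_e .$$
By Lemma 3.7, $\partial_{01}\partial_{23}F=\partial_{02}\partial_{13}F$.

A cyclic permutation of the indices $1,2,3$ changes neither $\beta$ nor the determinant. So the same $F$ equals $\sum_fc'_fG'_f$, where $c'_f=\varphi((u_2\circ_fu_3)\circ_{j_0}u_1)$ and the $G'_f$ are the permuted polynomials. In particular, $\partial_{02}\partial_{13}F=\partial_{03}\partial_{12}F$.

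By Lemma 3.8, $F=cF_0$ for a scalar $c$. Lemma 3.7 then gives $c_e=c=c'_f$ for all $e$ and $f$. This proves (3.1), so $M$ is a CG algebra.

*Step 3: the full bracket.* The space $A$ now has two $n$-Lie brackets, the given one and (3.2). By (3.3) they agree when at least $n-2$ arguments lie in $V$.

Let $r\ge3$, and suppose that they agree when at least $n-r+1$ arguments lie in $V$. Fix $n-r$ arguments in $V$, and let $d(a_1,\dots,a_r)$ be the difference of the two brackets. For $X\in V^{n-1}$, the right side of Eq. (2.3) is the same for both brackets. Hence
$$d(Da_1,a_2,\dots)+d(a_1,Da_2,\dots)=0,\qquad D\in\mathfrak g .$$
By skew-symmetry this holds for each pair among the first three arguments. The three equations give $d(Da_1,a_2,\dots)=0$. Since $A=\mathfrak gA$, we get $d=0$. By induction the brackets coincide.

Finally, a homomorphism that fixes $V$ commutes with $\mathfrak g$, so it has the form $1\otimes h$. By (3.3) and Lemma 2.3(c), $h$ preserves the products. The converse is clear from (3.2). ∎

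### 3.4. Isomorphism classes

In this subsection $\mathbf k=\mathbb C$. A CG algebra $M$ is **local** if $M_0$ is a local ring. The primitive idempotents of $M_0$ decompose any $M$ uniquely as a product of local CG algebras, and $A_V$ turns this product into a direct sum of ideals. So by Theorem 3.9, every block is $A_V(M)$ with $M$ local.

**Lemma 3.10.** *If $M$ is local, then $P=A_V(M)$ is a block. The ideals*
$$I_1=\operatorname{Rad}P,\qquad I_{k+1}=[I_k,I_1,P,\dots,P]$$
*vanish for large $k$.*

*Proof.* Choose $N\ge1$ with $M_j=0$ for $j>N$. Consider a product in $M_l$, $l\leq N$, with more than $4N$ nonzero factors of positive degree. Select some of them whose degrees have sum $m$ with $N<m\le2N$. The remaining degrees have sum greater than $2N$, so they form an admissible tuple together with $m$ and $l$. By Lemma 3.5 the product can be computed through $M_m=0$, so it vanishes.

In particular, $M_j\circ_0M_j$ consists of nilpotent elements for $j\ge1$. Let $\mathfrak m$ be the maximal ideal of $M_0$. Then $J=\mathfrak m\oplus\bigoplus_{j\ge1}M_j$ is an ideal of codimension one, and all sufficiently long products of elements of $J$ vanish. By (3.2), $\bigoplus E_j\otimes J_j$ is a solvable ideal with quotient $V$, so it is $I_1$. Moreover, $I_k$ involves only products of at least $k$ elements of $J$. ∎

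Let $\mathfrak d_k$ be the span of the derivations $\operatorname{ad}_X$ with $x_1\in I_k$. These are nilpotent. We call a product of maps $\exp\delta$, $\delta\in\mathfrak d_1$, an **inner automorphism**. Inner automorphisms preserve every invariant bilinear form. A **section** is a homomorphism $P/I_1\to P$ that splits the projection.

**Lemma 3.11.** *Let $P$ be a block.*

(a) *Any two sections are conjugate by an inner automorphism.*

(b) *Let $\theta$ be a linear or antilinear involutive automorphism of $P$. Then there is a $\theta$-equivariant section. Any two such sections are conjugate by an inner automorphism that commutes with $\theta$.*

*Proof.* (a) Let $\iota'\equiv\iota \pmod{I_k}$ be sections, and identify $V$ with its image under $\iota$. Then $d=\iota'-\iota:V\to I_k/I_{k+1}$ satisfies
$$d[x_1,\dots,x_n]=\sum_i[x_1,\dots,dx_i,\dots,x_n].$$
The solutions of this equation form a $\mathfrak g$-module $\mathcal Z$, with
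$$(\operatorname{ad}_X\cdot\, d)(x)=-\sum_{i<n}[x_1,\dots,dx_i,\dots,x_{n-1},x].$$
So every element of $\mathfrak g\mathcal Z$ is induced by an element of $\mathfrak d_k$.

If $d$ is $\mathfrak g$-invariant, each of the $n$ terms on the right of its defining equation equals the left side, so $d=0$. Hence $\mathcal Z=\mathfrak g\mathcal Z$. We therefore find $\delta\in\mathfrak d_k$ with $\iota'\equiv(\exp\delta)\iota \pmod{I_{k+1}}$, and we conclude by induction on $k$.

(b) The involution acts on sections by conjugation, $\iota\mapsto\iota^\theta$. If $\iota^\theta\equiv\iota \pmod{I_k}$, take $\delta$ as above for $\iota'=\iota^\theta$. Then $\exp(\delta/2)\iota\equiv\frac12(\iota+\iota^\theta)$ is equivariant modulo $I_{k+1}$. This proves existence by induction. For two equivariant sections, replace $\delta$ by $\frac12(\delta+\theta\delta\theta)$ in the proof of (a). ∎

An automorphism of $V$ normalizes $\mathfrak g$, so it has the form $c\,o$ with $c\in\mathbb C^*$ and $o\in O(V)$. Such a map is an automorphism exactly when
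$$c^{n-1}\det o=1. \tag{3.4}$$
We have $\{of_1,\dots,of_n\}=(\det o)\,o\{f_1,\dots,f_n\}$. So every automorphism $c\,o$ of $V$ lifts to the automorphism $c\,(o\otimes1)$ of $A_V(M)$.

**Theorem 3.12.** *For each $n\ge3$, the map $M\mapsto A_V(M)$ is a bijection from the isomorphism classes of complex CG algebras to the isomorphism classes of perfect complex $n$-Lie algebras. Local algebras correspond to blocks.*

*Proof.* Surjectivity follows from Theorems 3.3 and 3.9. By the uniqueness in Theorem 3.3, it remains to consider an isomorphism $\Phi:A_V(M)\to A_V(M')$ of blocks.

It induces an automorphism $c\,o$ on the quotients $V$. By Lemma 3.11(a), after composing $\Phi$ with an inner automorphism and with the inverse of $c\,(o\otimes1)$, we may assume that it fixes $V$. By Theorem 3.9 it is then $1\otimes h$ for an isomorphism $h:M\to M'$. ∎

**Corollary 3.13.** *Every perfect complex $n$-Lie algebra has zero centre and satisfies all polynomial identities of the Nambu bracket on the $n$-sphere. If its dimension is less than $n+1+n(n+3)/2$, it is $V\otimes R$ for a unital commutative associative algebra $R$.*

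*Proof.* Use Theorem 3.12, Proposition 3.6 and $\dim E_1=n(n+3)/2$. ∎

## 4. Irreducible representations

In this section $\mathbf k=\mathbb C$. We first treat solvable algebras and then combine the result with Section 3.

A **trace** on $A$ is a linear form $\tau$ with $\tau(A')=0$. We regard a representation $\rho$ as an operator-valued $(n-1)$-form. For $\tau\neq0$, the equation $\tau\wedge\rho=0$ means that $\rho$ vanishes on $\Lambda^{n-1}\ker\tau$.

**Lemma 4.1.** *Let $(U,\rho)$ be irreducible, and let $C\supset A'$ be a subspace with $\rho(\Lambda^{n-1}C)=0$. For $u\in A$ and $Y\in\Lambda^{n-2}C$, put $\pi_u(Y)=\rho(u,Y)$. Then the maps $\pi_u$ span a space of dimension at most one.*

*Proof.* Eq. (2.4) gives $[\rho(X),\pi_u(Y)]=\pi_u(\operatorname{ad}_XY)$. Eq. (2.5) with $(y_1,\dots,y_n)=(u,v,Y)$ and $W=Y'\in\Lambda^{n-2}C$ gives
$$\pi_v(Y)\pi_u(Y')=\pi_u(Y)\pi_v(Y').$$
Suppose that $\pi_v\ne0$. By the first relation and irreducibility, the operators $\pi_v(Y)$ have zero common kernel and their images span $U$. By the second relation, $\pi_v(Y')w\mapsto\pi_u(Y')w$ is a well-defined linear map of $U$. It commutes with $\rho$ by the first relation, so it is a scalar. ∎

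**Theorem 4.2.** *Let $A\ne0$ be solvable and let $(U,\rho)$ be irreducible. Then $\tau\wedge\rho=0$ for some nonzero trace $\tau$.*

*Proof.* We may assume $\rho\ne0$, and we use induction on $\dim A$. We first find a subspace $C_0\supset A'$ with $\rho(\Lambda^{n-1}C_0)=0$.

Write $A=A_1\oplus\mathbb Cu$ with $A_1\supset A'$, and let $\rho_1$ be the restriction of $\rho$ to $A_1$. If $\rho_1=0$, take $C_0=A_1$.

Suppose that $\rho_1\ne0$. The Lie algebra $\operatorname{im}\rho$ acts irreducibly, so it is reductive, and $\operatorname{im}\rho_1$ is an ideal in it. Hence $\rho_1$ is a multiple of one irreducible representation. By induction, the space $T$ of traces $\tau$ on $A_1$ with $\tau\wedge\rho_1=0$ is nonzero.

Let $C_0\subset A_1$ be the common kernel of $T$. Then $A_1'\subset C_0$ and $\rho(\Lambda^{n-1}C_0)=0$. The form $\rho_1$ is divisible by the exterior product of a basis of $T$, so $\dim A_1/C_0=\dim T\le n-1$.

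For $Y\in\Lambda^{n-2}A_1$, the derivation $\operatorname{ad}_{u,Y}$ preserves the space of traces on $A_1$. By (2.4) it also preserves the span of the matrix entries of $\rho_1$. So it preserves $T$ and $C_0$. Therefore $[u,a_1,\dots,a_{n-1}]$ induces an alternating map
$$\eta:\Lambda^{n-1}(A_1/C_0)\to A_1/C_0 .$$

If $\dim T<n-1$, then $\eta=0$. If $\dim T=n-1$, then $\rho_1=\mathrm{vol}\cdot S$ and $\eta=\mathrm{vol}\cdot w$, for a volume form on $A_1/C_0$, an operator $S$ and a vector $w$. The ideal $\mathbb CS$ is central in $\operatorname{im}\rho$, so $\operatorname{ad}_{u,Y}$ preserves $\mathrm{vol}$. Its trace on $A_1/C_0$ is $\mathrm{vol}(Y,w)$, which must then vanish for all $Y$. So $\eta=0$ in this case too, and $A'\subset C_0$.

Now enlarge $C_0$ to a maximal subspace $C$ with $\rho(\Lambda^{n-1}C)=0$. By maximality, the kernel of $v\mapsto\pi_v$ is $C$. By Lemma 4.1, $C$ is a hyperplane, and we take $\tau$ with kernel $C$. ∎

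Given a trace $\tau$ and an element $u$ with $\tau(u)=1$, the space $C=\ker\tau$ is an $(n-1)$-Lie algebra under $[u,\cdot,\dots,\cdot]$. The space $C'$, formed with the $n$-ary bracket, is an ideal in it. Denote the quotient by $A_{\tau,u}$.

**Theorem 4.3.** *The nonzero irreducible representations $\rho$ of a complex $n$-Lie algebra $A$ are exactly the following.*

(a) *The representations $H_a$, $a\ge1$, of the simple quotients $V$ of $A$.*

(b) *The representations given by $\rho(\Lambda^{n-1}C)=0$ and $\rho(u,Y)=\pi(Y)$ for $Y\in\Lambda^{n-2}C$. Here $\tau$ is a trace, $\tau(u)=1$, $C=\ker\tau$, and $\pi$ is a nonzero irreducible representation of the $(n-1)$-Lie algebra $A_{\tau,u}$.*

*Proof.* Let $P$ be a block of $A$ with Levi subalgebra $V$, and apply Proposition 3.2 to $A\ltimes U$. Either $\mathfrak gU=0$ or $\mathfrak gU=U$.

In the first case $\rho(P,A,\dots,A)=0$. In the second case $\rho$ factors through $P$, and $P\ltimes U$ is a block. By Lemma 3.10, $\rho(\operatorname{Rad}P,P,\dots,P)U$ is a proper submodule, hence zero. So we are in case (a).

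If the first case holds for every block, then $\rho$ factors through $A_{\rm sol}$, and Theorem 4.2 provides $\tau$. For any form $\rho$ that vanishes on $\Lambda^{n-1}C$, substitute into (2.4) and (2.5) tuples that contain $u$ at most once and otherwise lie in $C$. The equations reduce to (2.4) and (2.5) for $\pi$, together with $\pi(C',C,\dots,C)=0$. This gives (b) and its converse. ∎

By induction on $n$, every irreducible representation comes from a vector product algebra or from an ordinary Lie algebra.

**Remark 4.4.** Let $A$ be a solvable 3-Lie algebra with a pseudo-metric $B$. Its traces are the forms $B(v,\cdot)$ with $v$ central. For a nontrivial composition factor of the adjoint representation, the vector $v$ is null: otherwise $u$ could be chosen central, which gives $\pi=0$. So each such factor is a module over a Lie algebra attached to a null central vector, as in the Lorentzian algebras of [MFM1].

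## 5. Pseudo-metrics and double construction 3-Lie bialgebras

In Section 5.1 we determine the invariant forms on perfect algebras. In Section 5.2 we apply the result to Manin triples, and in Section 5.3 we give examples.

### 5.1. Pseudo-metric n-Lie algebras

A bilinear form is **invariant** if every $\operatorname{ad}_X$ is skew for it. A **pseudo-metric** is a nondegenerate symmetric invariant form.

For $\varepsilon\in M_0^*$, define $B_\varepsilon$ on $A_V(M)$ by making different summands orthogonal and setting
$$B_\varepsilon(f\otimes u,f'\otimes u')=\varepsilon(u\circ_0u')\int ff',\qquad f,f'\in E_j,\quad u,u'\in M_j .$$
We call $(M,\varepsilon)$ **Frobenius** if $\varepsilon(u\circ_0u')$ is nondegenerate on every $M_j$.

**Proposition 5.1.** *The invariant bilinear forms on $A_V(M)$ are exactly the forms $B_\varepsilon$. Such a form is a pseudo-metric if and only if $(M,\varepsilon)$ is Frobenius.*

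*Proof.* We have
$$B_\varepsilon(f_0\otimes u_0,[f_1\otimes u_1,\dots,f_n\otimes u_n])=\varepsilon\big((u_0\cdots u_n)_0\big)\int f_0\{f_1,\dots,f_n\},$$
with both sides zero for non-admissible degrees. This expression is alternating, so $B_\varepsilon$ is invariant.

Conversely, let $B$ be invariant. By Schur's lemma different summands are orthogonal, and $B$ is given on the $j$-th summand by $b_j(u,u')\int ff'$. By Lemma 2.3(c) we can choose $f_1,f_2\in E_j$, $x\in V$ and $X\in V^{n-2}$ with $\int x\{f_1,f_2,X\}\ne0$. The identity
$$B([f_1\otimes u_1,f_2\otimes u_2,X],x)=-B(f_2\otimes u_2,[f_1\otimes u_1,x,X])$$
gives $b_j(u_2,u_1)=b_0(u_1\circ_0u_2,1)$. So $B=B_\varepsilon$ with $\varepsilon=b_0(\cdot,1)$. The last assertion is immediate. ∎

**Theorem 5.2.** *Every real or complex pseudo-metric $n$-Lie algebra is an orthogonal direct sum of a solvable ideal and ideals $(A_V(M),B_\varepsilon)$. Here each $V$ is a vector product algebra over $\mathbf k$, and each $(M,\varepsilon)$ is a local Frobenius CG algebra over $\mathbf k$. The solvable ideal is zero if and only if the centre is zero.*

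*Over $\mathbb C$, two of the perfect summands are isometrically isomorphic if and only if $(M,\varepsilon)\cong(M',\zeta\varepsilon')$ for some $\zeta$ with $\zeta^{n-1}=1$.*

*Proof.* By invariance, a perfect direct summand is orthogonal to a complementary ideal. So over $\mathbb C$ the decomposition follows from Theorems 3.3 and 3.9 and Proposition 5.1. The centre is $(A')^\perp$, so it vanishes exactly when $A$ is perfect.

For the isomorphism criterion, follow the proof of Theorem 3.12. Inner automorphisms are isometries, and $c\,(o\otimes1)$ multiplies the form by $c^2$. By (3.4), $c^2$ runs through the $(n-1)$-th roots of unity.

Over $\mathbb R$, conjugation preserves the solvable summand of $A\otimes\mathbb C$ and permutes its blocks. Each orbit gives an indecomposable real ideal $Q$. If the orbit has two elements, $Q$ is a complex block regarded as a real algebra, and we let $V$ be a real vector product algebra spanning its Levi subalgebra over $\mathbb C$.

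If the orbit has one element, Lemma 3.11(b) gives a real form $V\subset Q$ of a Levi subalgebra. Its invariant symmetric form is unique up to a scalar, so it can be chosen real. Then $\langle x_0,[x_1,\dots,x_n]\rangle$ is a real volume form, and $V$ is a real vector product algebra.

In both cases $Q=\mathfrak gQ$, so Theorem 3.9 and Proposition 5.1 apply. The ring $M_0$ is local because $Q$ is indecomposable. ∎

The signature can be read off from $M$. For instance, let $V$ be Euclidean, and let $\varepsilon(u\circ_0u')$ have signature $(p_j,q_j)$ on $M_j$. Then $B_\varepsilon$ has signature $(\sum p_j\dim E_j,\ \sum q_j\dim E_j)$.

### 5.2. Manin triples

Let $n=3$ and $\mathbf k=\mathbb C$. By [BGS, Sections 4.1 and 4.2], a double construction 3-Lie bialgebra is equivalent to a Manin triple. This is a pseudo-metric algebra $\mathcal A=A\oplus A^*$, called the double, in which $A$ and $A^*$ are isotropic subalgebras with
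$$[A,A,A^*]\subset A^*,\qquad [A^*,A^*,A]\subset A .$$
Equivalently, the map $\theta$ that equals $1$ on $A$ and $-1$ on $A^*$ is an automorphism that changes the sign of the pseudo-metric.

Let $\varpi=\operatorname{diag}(1,1,-1,-1)\in SO(V)$, acting on each $E_j$. Let $(M,\varepsilon)$ be a Frobenius CG algebra with an involutive automorphism $\nu$ such that $\varepsilon\nu=-\varepsilon$. On $(A_V(M),B_\varepsilon)$ we obtain Manin triples of three types:

* **Type I:** $\theta=1\otimes\nu$, where the fixed algebra $M^\nu$ is local.
* **Type II:** $\theta=-1\otimes\nu$, where $M$ is local.
* **Type III:** $\theta=\varpi\otimes\nu$, where $M$ is local.

**Theorem 5.3.** *Every complex double construction 3-Lie bialgebra is uniquely a direct sum of one with solvable double and of bialgebras of types I, II and III. Two of the latter are isomorphic if and only if they have the same type and $(M,\nu,\varepsilon)\cong(M',\nu',\pm\varepsilon')$.*

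*Proof.* By Theorem 3.3, $\theta$ preserves $\mathcal A_{\rm sol}$ and permutes the blocks. These ideals are orthogonal, so the triple splits according to the orbits.

Suppose that $\theta$ exchanges two blocks, one of which is $(A_V(N),B_{\varepsilon_1})$. Their sum is then of type I, with $M=N\times N$, $\nu$ the exchange of factors and $\varepsilon=(\varepsilon_1,-\varepsilon_1)$. The isomorphism criterion in this case follows from Theorem 5.2.

Suppose that $\theta$ preserves a block. It induces an involution $\bar\theta=c\,o$ of $V$, with $c^2=\det o=\pm1$ by (3.4). If $c^2=-1$, then $o^2=-1$. The eigenspaces of $o$ are then isotropic planes, which gives $\det o=1$, a contradiction. So $\bar\theta\in SO(V)$, and it is conjugate to exactly one of $1$, $-1$, $\varpi$.

Coordinatize the block using an equivariant section from Lemma 3.11(b). Let $\theta_0$ be $1\otimes1$, $-1\otimes1$ or $\varpi\otimes1$, respectively. This is an isometric involutive automorphism, and $\theta_0\theta$ fixes $V$. By Theorem 3.9, $\theta_0\theta=1\otimes\nu$. The conditions on $\theta$ become $\nu^2=1$ and $\varepsilon\nu=-\varepsilon$.

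An isomorphism between two such triples preserves the conjugacy class of $\bar\theta$, and hence the type. It induces an automorphism $c\,o$ of $V$ that commutes with $\bar\theta$, so its lift commutes with $\theta$. By Lemma 3.11(b), the argument of Theorem 3.12 now gives an isomorphism $h$ with $h\nu=\nu'h$ and $\varepsilon=c^2\varepsilon'h$. Both signs of $c^2$ occur, since we can take $o$ to be a diagonal reflection. ∎

### 5.3. Examples

**Example 5.4.** Every unital commutative associative algebra graded by the nonnegative integers is a CG algebra: let $\circ_{i+j}$ be its product, and set the other products equal to zero. An algebra $R$ concentrated in degree zero gives $V\otimes R$.

**Example 5.5.** Let $Q=\bigoplus Q_j$ be any graded space. Let $c$ be any symmetric trilinear form on $Q$ that vanishes on non-admissible triples of degrees. Put
$$M=\mathbf k1\oplus Q\oplus Q^*\oplus\mathbf k\omega,$$
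with $Q_j^*$ in degree $j$ and $\omega$ in degree $0$. For $u,v\in Q$ and $\xi\in Q^*$ homogeneous, define
$$u\circ_kv=c(u,v,\cdot)|_{Q_k},\qquad u\circ_0\xi=\xi(u)\,\omega .$$
Let all other products not involving $1$ vanish.

The only nonzero triple products not involving $1$ are $(uvw)_0=c(u,v,w)\omega$, so (3.1) holds. The coefficient of $\omega$ is a Frobenius form. Thus every such $c$ gives an indecomposable perfect pseudo-metric $n$-Lie algebra, for every $n\geq3$. Over $\mathbb R$ its signature is neutral.

**Example 5.6.** Let $A=V\otimes R$ with $n=3$ and $\mathbf k=\mathbb C$. Any double of $A$ is a sum of copies of $V$ as a $\mathfrak g$-module, and $\theta$ fixes $V$. So the double is $V\otimes(R\oplus R^*)$, and the only free datum is a product $R^*\times R^*\to R$. Encode this product by the tensor $c(\xi,\eta,\zeta)=\varepsilon(\xi\eta\zeta)$. Associativity shows that the double construction 3-Lie bialgebra structures on $A$ correspond bijectively to the symmetric tensors $c\in R^{\otimes3}$ with
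$$(a\otimes1\otimes1)\,c=(1\otimes a\otimes1)\,c\qquad\text{for all }a\in R .$$
A nonzero solution exists for every $R\ne0$: take $c=\omega^{\otimes3}$, where $\omega$ spans a minimal ideal. For $R=\mathbb C$ we recover the multiples of the cobracket found in [BGS, Section 4.3].

**Example 5.7.** Take $M=M_0=\mathbb C[\omega]/(\omega^2)$ and $\nu(\omega)=-\omega$, with $\varepsilon$ the coefficient of $\omega$. In type III the subalgebra $A$ is spanned by $e_1,e_2,e_3\omega,e_4\omega$, where $(e_i)$ is an orthonormal basis of $V$. Both $A$ and $A^*$ are solvable, while their double $V\otimes M$ is perfect.
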